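# Status of the Einstein–Cartan bounce in Bianchi I cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi I universes filled with a Weyssenhoff fluid are known to bounce when spin exceeds shear, if the fluid is at rest on the homogeneous slices. We remove this restriction and show that the conclusion is reversed. Almost every solution that is dilute at some time never bounces and is geodesically incomplete. If Λ > 0, almost every solution is incomplete, dilute or not. If Λ = 0 and the equation of state is linear, an open set of complete bouncing solutions does exist, but in them the fluid approaches the speed of light at both ends.

## 1 Introduction

The possibility of avoiding the big bang is one of the oldest reasons for interest in non-Riemannian cosmology. It is the recurring theme of the early Einstein–Cartan (EC) models catalogued by Puetzfeld (2004). For a Weyssenhoff fluid in a Bianchi I spacetime, Kopczyński (1973) and Stewart & Hájíček (1973) found that the singularity is avoided when spin dominates shear. This remains the standard criterion; see Trautman (2006) and Table 1.

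The criterion is an open condition, so the bounce appears robust. However, it was derived for a fluid moving orthogonally to the homogeneous slices. For an ordinary perfect fluid in Bianchi I this is forced by the momentum constraint. For a fluid with spin it is not, because momentum and velocity need not be parallel. To our knowledge the general, tilted, Bianchi I problem has not been treated before. We decide the question of generic singularity avoidance for it, without averaging or linearization.

Several ideas have precedents. Henneaux (1980) treated Bianchi I with a Dirac field by Hamiltonian methods. Saavedra et al. (2001) studied phase-space surfaces that generic orbits cannot cross. Vikman (2005) showed that a scalar field crosses $\rho+p=0$ only unstably or on a null set of trajectories. Discarding exceptional orbits by means of Liouville's theorem is familiar from celestial mechanics (Saari 1971).

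## 2 Classification of Bianchi I models

### 2.1 Field equations

We use signature $(-+++)$, units with $8\pi G=1$, and $\Lambda\ge0$. The fluid has velocity $u^\mu$ and spin density $S_{\mu\nu}$, with the Frenkel condition $S_{\mu\nu}u^\nu=0$ and $s^2=\frac12S_{\mu\nu}S^{\mu\nu}>0$. After the torsion is eliminated, the EC equations read (Obukhov & Korotky 1987)

$$G^{\mu\nu}+\Lambda g^{\mu\nu}=P^{(\mu}u^{\nu)}+p_e(g^{\mu\nu}+u^\mu u^\nu)-\nabla_\lambda\big(S^{\lambda(\mu}u^{\nu)}\big),\tag{1}$$

$$\nabla_\lambda(u^\lambda S^{\mu\nu})=P^\mu u^\nu-P^\nu u^\mu,\qquad P_\mu u^\mu=-\rho_e,\tag{2}$$

where $\rho_e=\rho-s^2/4$ and $p_e=p-s^2/4$. Here $\nabla$, curvature and geodesics refer to the Levi-Civita connection. Eliminating $P^\mu$ gives eqs. (23)–(25) and (27) of Brechet et al. (2007), who use the opposite signature and a spin density half as large.

Equation (2) implies $\nabla_\mu(su^\mu)=0$, so $s$ also serves as particle density. We take a smooth equation of state $\rho=\rho(s)>0$, $p=s\,d\rho/ds-\rho$, with

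$$0\le p/\rho\le c^2:=dp/d\rho\le\bar w<1 .\tag{3}$$

This includes $p=w\rho$ for $0\le w<1$, and mixtures such as dust plus radiation. Put

$$\eta=(\rho+p)/s^2 .$$

Since $d\ln\eta/d\ln s=c^2-1$, the function $\eta(s)$ decreases from $\infty$ to $0$. Define $s_c$ by $\eta(s_c)=\frac12$.

### 2.2 Reduction

Let $g=-dt^2+g_{ij}(t)dx^idx^j$, with all fields depending only on $t$. A *solution* means a maximal smooth solution of this form. In an orthonormal frame parallel along $\partial_t$, the only connection coefficients are $\Gamma^0_{lj}=\Gamma^j_{l0}=K_{lj}$.

Write $v=\sqrt{\det g_{ij}}$ and $\theta=\operatorname{tr}K=\dot v/v$. Let $\sigma_{ij}$ be the trace-free part of $K$, and $\sigma^2=\frac12\sigma_{ij}\sigma_{ij}$. With $u=\gamma(1,V)$, the product $v\gamma s$ is constant, and we scale the $x^i$ so that it equals 1.

Define vectors $J,B$ and an antisymmetric matrix $\Sigma$ by $S^{ij}/s=\Sigma_{ij}=\epsilon_{ijk}J_k$ and $S^{i0}/s=B_i$. The Frenkel condition says $B=V\times J$. Hence $(J,B)$ lies on the four-dimensional coadjoint orbit

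$$\mathcal O=\{J^2-B^2=1,\ J\cdot B=0\}$$

of the Lorentz group. With $z=J\cdot V\in(-1,1)$,

$$V=\frac{J\times B+zJ}{J^2},\qquad \gamma=\frac{|J|}{\sqrt{1-z^2}},\qquad s=\frac1{\gamma v}.\tag{4}$$

Put $v\gamma P^\mu=(E,\mathbf P)$. Then (2) becomes

$$\dot B+KV\times J=\mathbf P-EV,\qquad \dot J-KV\times B=\mathbf P\times V,\qquad E-\mathbf P\cdot V=v\rho_e .$$

Let $B\odot V=\frac12(BV^T+VB^T)$. The tensor $W^{\mu\nu}=v\nabla_\lambda(S^{\lambda(\mu}u^{\nu)})$ has components

$$W^{00}=B\cdot KV,\qquad (W^{0i})=KB-\tfrac12(\dot B+KV\times J),$$

$$(W^{ij})=(KB)\odot V-\tfrac{d}{dt}(B\odot V)+\tfrac12[K,\Sigma].$$

Since $G^{0i}=0$, the $0i$ part of (1) gives $\mathbf P=KB-v\gamma^2p_eV$. The $00$ part then gives

$$\tfrac13\theta^2=\sigma^2+\rho_e+\Lambda .\tag{5}$$

In the $ij$ part we use $vR_{ij}=\frac{d}{dt}(vK_{ij})$. Introduce the time $\tau$ by $dt=v\,d\tau$, denote $d/d\tau$ by a prime, and set

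$$\beta=\ln v,\quad q=\dot v,\quad k=(v\sigma_{ij}),\quad Q=k-B\odot V,\quad \pi=kB-(\eta-\tfrac12)V .$$

The remaining equations are

$$\begin{aligned}
&\beta'=q,\qquad q'=v^2\big[\tfrac32(\rho-p)+3\Lambda\big],\qquad Q'=-\tfrac12[k,\Sigma],\\
&J'=kV\times B+\pi\times V,\qquad B'=-kV\times J+\pi-(\pi\cdot V)V .
\end{aligned}\tag{6}$$

In particular $\ddot v>0$, so every zero of $\theta$ is a *bounce*. The system is invariant under $t\to-t$, $(K,V,J)\to-(K,V,J)$.

Equations (6) preserve $J^2-B^2$, while $(J\cdot B)'=(1-V^2)\,\pi\cdot J$. There are therefore two constraints, the first being (5):

$$\mathcal H:=\tfrac12\operatorname{tr}k^2+v^2(\rho_e+\Lambda)-\tfrac13q^2=0,\tag{7}$$

$$\Phi:=-\pi\cdot J=z\big(\eta-\tfrac12J^2\big)-J\cdot QB=0 .\tag{8}$$

All steps are reversible, so (4) and (6)–(8) are equivalent to (1)–(2).

### 2.3 The two classes of states

The variables $Y=(\beta,q,Q,J,B)$ obey evolution equations, whereas $z$ is fixed algebraically by (8). This is locally possible where

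$$\Delta:=\frac{\partial\Phi}{\partial z}=\eta\,\frac{1-c^2z^2}{1-z^2}-\frac12J^2\tag{9}$$

is nonzero. The space of regular initial data is

$$\mathcal S=\{(Y,z):\ (J,B)\in\mathcal O,\ \mathcal H=\Phi=0,\ \Delta\ne0\}.$$

By Lemma 2 below, it is a ten-dimensional manifold and each of its points generates a solution. It splits into $\mathcal S_+$ and $\mathcal S_-$ according to the sign of $\Delta$.

Call a state *dilute* if $\gamma^2s^2<2(\rho+p)$. This holds whenever the density is low and the tilt moderate. Dilute states lie in $\mathcal S_+$, because $\Delta\ge\eta-\gamma^2/2$.

**Theorem 1.** *Assume (3). There is a set $\mathcal E\subset\mathcal S$ of Lebesgue measure zero such that, for all data outside $\mathcal E$, the function $\Delta$ never vanishes and the following holds.*

*(a) For data in $\mathcal S_+$ there is no bounce. At all times*

$$\tfrac13\theta^2\ge\Lambda+\tfrac14(1-\bar w)\rho .\tag{10}$$

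*In the direction of contraction, timelike and null geodesics with almost every spatial momentum are incomplete. Moreover, either $v\to0$, or $R_{\mu\nu}R^{\mu\nu}\to\infty$ in finite time.*

*(b) For data in $\mathcal S_-$, consider a time direction in which $v$ is initially non-decreasing. If $\Lambda>0$, then $R_{\mu\nu}R^{\mu\nu}\to\infty$ in finite time. If $\Lambda=0$, either this happens or $\gamma\to\infty$.*

*In particular, if $\Lambda>0$, almost every solution is timelike geodesically incomplete.*

The exception for $\Lambda=0$ does occur.

**Theorem 2.** *Let $\Lambda=0$ and $p=w\rho$ with $0\le w<1$. Then $\mathcal S_-$ contains a non-empty open set of data whose solutions bounce and are causally geodesically complete.*

## 3 Cosmological models

### 3.1 Two exact families

The classical models have $V=0$. Then $\operatorname{tr}Q^2$ is constant and

$$\tfrac13q^2=\tfrac12\operatorname{tr}Q^2-\tfrac14+v^2(\rho+\Lambda).$$

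A bounce occurs exactly when $\sigma<s/2$, which is Kopczyński's criterion. On the way to it, $\Delta=\eta-\frac12$ changes sign at $s=s_c$. These models therefore belong to $\mathcal E$.

If $QJ$ is parallel to $J$, a second family branches off at $s=s_c$:

$$B=0,\qquad s\equiv s_c,\qquad z^2=1-s_c^2v^2,\qquad \tfrac13q^2=\tfrac12\operatorname{tr}Q^2+v^2\big[\Lambda+\tfrac12(\rho-p)\big].$$

Here $\Delta>0$. The fluid accelerates along its spin, and Lorentz contraction keeps its proper density fixed. The repulsive term is lost, and any $Q\neq0$ leads to $v=0$ in finite time. The next lemma shows that spin fails to dominate on all of $\mathcal S_+$.

### 3.2 Shear versus spin

**Lemma 1.** *If $\Phi=0$ and $\Delta\ge0$, then*

$$\sigma^2\ge\tfrac14s^2-\tfrac18(5-c^2)(\rho+p).\tag{11}$$

*If also $\mathcal H=0$, then (10) holds, and in particular $q\ne0$.*

*Proof.* Put $y=2\eta$ and $a=1-c^2$. Then (11) reads $4\sigma^2/s^2\ge1-(1+a/4)y$, which is trivial for $y\ge1$. Let $y<1$. The condition $\Delta\ge0$ is equivalent to

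$$B^2(1-z^2)\le ayz^2-(1-y)(1-z^2).$$

Hence $z\ne0$ and $B^2(1-z^2)\le ayz^2$. Since $J\perp B$, the constraint $\pi\cdot J=0$ gives

$$\tfrac12|z|(1-y)=|J\cdot kB|\le|J||B|\,v\sigma .$$

Square this and use $v^2J^2=(1-z^2)/s^2$. The result is

$$\frac{4\sigma^2}{s^2}\ge\frac{(1-y)^2}{ay}=1-\Big(1+\frac a4\Big)y+\frac{[1-(1+a/2)y]^2}{ay},$$

which proves (11). Inserting (11) into (5) and using $p\le c^2\rho$ gives $\theta^2/3\ge\Lambda+\frac18(1-c^2)(3-c^2)\rho$. This implies (10). ∎

### 3.3 The surface Δ = 0

Let $dY=d\beta\,dq\,d^5Q\,d\omega$, where $d\omega$ is the symplectic volume of $\mathcal O$.

**Lemma 2.** *Where $\Delta\ne0$, solve (8) locally for $z(Y)$. Then the flow (6) preserves $\mathcal H$ and $dY$, and $\partial_\beta\mathcal H>0$. Hence it preserves the smooth positive measure $\mu=\delta(\mathcal H)\,dY$ on $\mathcal S$.*

*Proof.* By (8), $\pi=J\times\lambda$ for some vector $\lambda$. Vary at fixed $\beta,q$, using $ds/s=-\gamma^2V\cdot dV$ and $dB=dV\times J+V\times dJ$:

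$$d\mathcal H=\operatorname{tr}(k\,dQ)+kV\cdot dB+\pi\cdot dV=\operatorname{tr}(k\,dQ)+(kV+\lambda)\cdot dB+(V\times\lambda)\cdot dJ .$$

With these gradients, the second line of (6) is

$$J'=\mathcal H_J\times J+\mathcal H_B\times B,\qquad B'=\mathcal H_J\times B-\mathcal H_B\times J .$$

These are Hamilton's equations on $\mathcal O$. They contribute neither to $\mathcal H'$ nor to the divergence.

The field $Q'=-\frac12[\mathcal H_Q,\Sigma]$ is orthogonal to $\mathcal H_Q$. It is divergence-free, because the Hessian $\mathcal H_{QQ}$ is symmetric and the map $Q\mapsto[Q,\Sigma]$ is antisymmetric.

Finally, $\mathcal H_\beta=\frac23q'>0$ and $\mathcal H_q=-\frac23\beta'$, so the pair $(\beta,q)$ is Hamiltonian too. ∎

Let $\Psi$ be the derivative of $\Phi$ along (6) at fixed $z$. Every solution obeys

$$\Delta z'+\Psi=0.\tag{12}$$

The vector field $X=(\Delta Y',-\Psi)$ is smooth for $J\ne0$, $|z|<1$, including where $\Delta=0$. On $\mathcal S$ it is $\Delta$ times the physical field.

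Define $\mathcal E$ as the set of points of $\mathcal S$ with a forward or backward $X$-orbit that has infinite parameter length, stays in $\mathcal S$, is contained in a compact subset of $\{J\ne0,\ |z|<1\}$, and satisfies $\Delta\to0$.

**Lemma 3.** *The set $\mathcal E$ has measure zero. Along solutions with data in $\mathcal S\setminus\mathcal E$, the function $\Delta$ never vanishes.*

*Proof.* If a solution reaches $\Delta=0$, then $\Psi=0$ there by (12). Its $X$-orbit thus converges to a zero of $X$. This takes infinite parameter time, so the data lie in $\mathcal E$.

By Lemma 2, $X$ preserves the measure

$$\nu=\mu/|\Delta|=\delta(\mathcal H)\,\delta(\Phi)\,dY\,dz$$

on $\mathcal S$. We claim that $\nu(\mathcal C\cap\mathcal S)<\infty$ for each compact $\mathcal C$ on which $q\ne0$. The subset $B=0$ has codimension two and may be omitted. Integrate $\delta(\mathcal H)$ over $q$, using $\mathcal H_q=-2q/3$ and $\Phi_q=0$. Then integrate $\delta(\Phi)$ over $Q$, on which $\Phi$ depends affinely with gradient of norm $|J||B|/\sqrt2$. What remains is bounded by a multiple of $\int d\omega/|B|$ over a compact part of $\mathcal O$. This is finite, because $B$ ranges over a plane for each direction of $J$.

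Let $A$ be the set of points whose forward $X$-orbit stays forever in $\mathcal C\cap\mathcal S$ and has $\Delta\to0$. Fix $\epsilon>0$. The points of $A$ with $|\Delta|<\epsilon$ after parameter time $T$ are mapped by the time-$T$ flow into $\mathcal C\cap\mathcal S\cap\{|\Delta|<\epsilon\}$. Letting $T\to\infty$ gives

$$\nu(A)\le\nu\big(\mathcal C\cap\mathcal S\cap\{|\Delta|<\epsilon\}\big).$$

The right side tends to zero with $\epsilon$, since the measure is finite and $\Delta\neq0$ on $\mathcal S$. So $\nu(A)=0$, and likewise for backward orbits.

By Lemma 1, $q\ne0$ at all limit points of the orbits defining $\mathcal E$. Each such orbit therefore ends up in one of countably many compact sets $\mathcal C$. Hence $\mathcal E$ is covered by countably many flow images of null sets. ∎

**Lemma 4.** *If a solution with data in $\mathcal S\setminus\mathcal E$ ends at a finite time $t$, then either $v\to0$ or $R_{\mu\nu}R^{\mu\nu}\to\infty$.*

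*Proof.* Suppose $v\not\to0$. By convexity, $v$ is bounded away from zero near the end. Then $s\le1/v$ is bounded, and (6) bounds $v$ and $q$. Next, (7) bounds $k$. The equation $J'=kV\times B+kB\times V$ bounds $J$, hence also $B$ and $Q$. Since $\eta\to\infty$ as $|z|\to1$, equation (8) keeps $|z|$ away from 1.

The orbit thus stays in a compact set, and $\Delta\to0$, since otherwise the solution could be continued. As the data are not in $\mathcal E$, the $X$-parameter length is finite. The orbit therefore converges to a point where $\Delta=0$ and $X\ne0$. There $\Psi\ne0$, so $|\dot z|\to\infty$ by (12).

At this point $B\ne0$. Otherwise $\Phi=\Delta=0$ would force $z=0$, hence $V=\pi=B'=0$ and $\Psi=0$. Consequently

$$v\,(R_{ij})=\frac{d}{dt}\big(Q+B\odot V+\tfrac13q\,\mathbb 1\big)=\dot z\,\frac{B\odot J}{J^2}+O(1)$$

diverges. Since $R_{0i}=0$, we have $R_{\mu\nu}R^{\mu\nu}\ge R_{ij}R_{ij}\to\infty$. ∎

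### 3.4 Proof of Theorem 1

By Lemma 3, $\Delta$ keeps its sign for data outside $\mathcal E$.

(a) Lemma 1 gives (10). Reversing time if necessary, assume $\theta>0$. Let $t_0$ be the initial time and $t_-$ the past end of the solution. From (5) and (6),

$$\dot\theta=-3\sigma^2-\tfrac32s^2\big(\eta-\tfrac12\big).$$

If $s\le s_c$, then $\dot\theta\le0$. If $s\ge s_c$, then (10) bounds $\theta$ below by a positive constant. Hence $\theta$ has a positive lower bound on $(t_-,t_0]$. It follows that $\int_{t_-}^{t_0}v^{1/3}dt<\infty$, and that $v\to0$ if $t_-=-\infty$. For finite $t_-$, Lemma 4 gives the stated alternative.

A causal geodesic with conserved spatial momentum $\xi_i\neq0$ has past affine length at most

$$\int_{t_-}^{t_0}(g^{ij}\xi_i\xi_j)^{-1/2}dt .$$

By the formula for the volume of an ellipsoid, the mean of $(g^{ij}\xi_i\xi_j)^{-3/2}$ over the Euclidean unit sphere is $v$. By Hölder's inequality, the mean of the displayed integral is at most $\int v^{1/3}dt<\infty$. So the integral is finite for almost every direction of $\xi$.

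(b) Assume the direction is the future. If the solution ends at a finite time, Lemma 4 applies. Otherwise $v\to\infty$, and $\Delta<0$ gives

$$\gamma^2\ge J^2>2\eta(s)\ge2\eta(1/v)\to\infty .\tag{13}$$

This settles $\Lambda=0$.

If $\Lambda>0$, then $v$ grows exponentially, since $\ddot v\ge3\Lambda v$. As $\rho/s$ is non-decreasing in $s$, we have $\rho=O(1/v)$. Integrating

$$\frac d{dt}(\dot v^2-3\Lambda v^2)=3v\dot v(\rho-p)=O(\dot v)$$

gives $\theta^2-3\Lambda=O(1/v)$. By (5), $\sigma^2=O(1/v)$, so $\sigma$ is integrable in $t$. Since $|\dot J|\le\text{const}\cdot\sigma|J|$, the vector $J$ stays bounded. This contradicts (13). ∎

### 3.5 Proof of Theorem 2

**Step 1: an attracting end state.** Let $\rho=ms^{1+w}$. Use the moving frame in which $J=je_3$ and $B=jfe_2$, and put

$$x=1/j,\quad f=\sqrt{1-x^2},\quad r=mv^{1-w}x^{1+w},\quad D=k_{22}-k_{11},\quad \zeta=x^2(\eta-\tfrac12).$$

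Then $V=(-f,0,xz)$ and $x^2\eta=(1+w)r(1-z^2)^{(w-1)/2}$. The matrices $Q$ and $k$ differ only in

$$Q_{12}=k_{12}+\frac{f^2}{2x},\qquad Q_{23}=k_{23}-\frac{fz}2 ,$$

and (8) reads $k_{23}=z\zeta/f$. By (6), $e_3'=a_1e_1+a_2e_2$ and $e_2'=a_3e_1-a_2e_3$, where

$$a_1=f^2k_{13}+fxz(k_{22}-k_{33}),\qquad a_2=-f^2k_{23}-fxzk_{12},$$

$$a_3=(1+x^2)k_{12}+x\zeta(1-z^2/f^2).$$

In this frame (6) gives

$$\begin{aligned}
j'/j&=f^2D+fxzk_{13},\qquad q'=\tfrac32(1-w)r(1-z^2)^{(1+w)/2},\\
k_{11}'&=k_{12}/x-2a_3Q_{12}-2a_1k_{13},\qquad k_{33}'=2a_1k_{13}+2a_2Q_{23},\\
Q_{12}'&=D/(2x)-a_3D-a_1Q_{23}-a_2k_{13},\\
k_{13}'&=k_{23}/(2x)+a_2Q_{12}+a_1(k_{11}-k_{33})-a_3Q_{23},\\
Q_{23}'&=-k_{13}/(2x)+a_1Q_{12}+a_2(k_{22}-k_{33})+a_3k_{13}.
\end{aligned}$$

Set $Z=(x,r,k_{12},k_{13},Q_{23})$. Near $Z=0$ we have $\Delta<0$, and $z=-2Q_{23}+O(|Z|^2)$ is a smooth function of $Z$. On substituting for $Q_{12}$, all poles in $x$ cancel. We obtain $(q,k_{11},k_{33})'=O(|Z|)$ and

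$$Z'=\operatorname{diag}\big(-D,\ (1-w)q-(1+w)D,\ -D,\ k_{11}-k_{33},\ k_{33}-k_{22}\big)Z+O(|Z|^2).$$

Consider a point with

$$Z=0,\qquad q>0,\qquad k_{33}=0,\qquad D=2q/\sqrt3 .\tag{14}$$

All five rates are negative there. For every orbit entering a small enough neighbourhood of this point, $Z$ decays exponentially and $(q,k_{11},k_{33})$ converges to a nearby value.

Along such an orbit $t\to\infty$ and $v/t$ has a positive limit. The eigenvalues of $tK$ tend to values near $\frac13$ and $\frac13\pm\frac1{\sqrt3}$, all greater than $-1$. The energy of any causal geodesic is therefore $O(t)$, and the geodesic is future complete.

**Step 2: a bounce that approaches (14).** The set $z=k_{13}=k_{33}=0$ is invariant. On it,

$$j'=f^2Dj,\qquad q'=\tfrac32(1-w)r,\qquad r'/r=(1-w)q-(1+w)j'/j .$$

By (6), $\operatorname{tr}Q^2-J^2/2$ is conserved. Together with (7), this gives

$$\tfrac14D^2+k_{12}^2=\tfrac13q^2+\tfrac14x^2-r,\qquad f^2k_{12}/x=C-\tfrac12x^2-\tfrac13q^2+r,\tag{15}$$

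with a constant $C$. At $\tau=0$ choose

$$q=D=0,\qquad j^2=2,\qquad r=\epsilon,\qquad k_{12}=-(\tfrac18-\epsilon)^{1/2}.$$

Then $C=O(\epsilon)$. In the limiting system $\epsilon=0$ we have $q=r=0$, $D'(0)=1$ and $D^2=x^2[1-(j^2-1)^{-2}]$, so $j$ increases without bound. We can thus fix $\tau_1$ such that, for all small $\epsilon>0$, we have $j_1:=j(\tau_1)>10$, $D(\tau_1)>0$, and $q,r=O(\epsilon)$ on $[0,\tau_1]$.

Consider the maximal interval after $\tau_1$ on which

$$D>0,\qquad q^2+r<10^{-3},\qquad r<(q^2+x^2)/100 .\tag{16}$$

There (15) gives $|k_{12}|\le x/100$ and

$$1.29q^2+0.95x^2\le D^2\le\tfrac43q^2+x^2 .$$

Hence $j'/j\ge1.1q$, $j'\ge0.9$ and $r'\le-qr/10$. It follows that $q^2+30r$ is non-increasing, and so remains $O(\epsilon)$. Only the last condition in (16) can fail.

The product $qj$ is increasing. As long as $qj\le1$, we have $j'\le2$ and $\int_{\tau_1}^\tau q\,d\tau\le2$. Since $(\ln rj)'\le q$, all values of $rj$ on $[\tau_1,\tau]$ are at least $e^{-2}$ times its value at $\tau$. Therefore

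$$1\ge qj\ge\tfrac34(1-w)\,j\int_{j_1}^j r\,dj\ge\tfrac34(1-w)e^{-2}\,rj^2\ln(j/j_1).$$

Combined with $r=O(\epsilon)$, this shows that $r/x^2=rj^2$ tends to zero with $\epsilon$, uniformly during this phase. When $qj=1$, the ratio $r/q^2=rj^2$ is small, and it decreases afterwards. So (16) holds for all $\tau\ge\tau_1$ if $\epsilon$ is small.

Consequently $q$ tends to a positive limit and $x,r,k_{12}\to0$. By (15), the solution converges to a point of the form (14). Throughout, $x^2\Delta=(1+w)r-\frac12<0$.

The initial state is invariant under time reversal followed by a half turn about $e_2$, so the past is the mirror image of the future. By continuous dependence, all nearby data in $\mathcal S_-$ enter the neighbourhood of Step 1 in the future and its time reverse in the past. Their solutions bounce and are causally geodesically complete. ∎

## 4 Conclusion & Outlook

Within Bianchi I, the dominance of spin over shear does not give a stable bounce connected to a dilute universe. Such a bounce must cross $\Delta=0$, and only a null set of solutions does so. Each of the classical non-singular models is therefore a limit, at the level of initial data, of singular models with the same symmetry and matter. For $p=w\rho$, complete solutions have positive measure exactly when $\Lambda=0$, and almost none of them is ever dilute.

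These results concern smooth solutions for the unaveraged fluid with the Frenkel condition. The tilt transverse to the spin is the fluid counterpart of the helical motion of Mathisson (1937). Models with randomly averaged spins or another supplementary condition obey different equations and are not covered. When $v\to0$ we have proved incompleteness, but not curvature blow-up. The other Bianchi types, where spin also couples to spatial curvature, are a natural next case.

**Acronyms.** Einstein–Cartan (EC).

**Table 1.** Closest earlier work on spin-fluid cosmologies.

| Reference | Description |
|---|---|
| Kopczyński (1972), Trautman (1973) | First bouncing models with aligned spinning dust. |
| Kopczyński (1973), Stewart & Hájíček (1973) | Bianchi I, bounce if spin exceeds shear. |
| Tafel (1973, 1975) | Non-singular models of further Bianchi types. |
| Obukhov & Korotky (1987) | Action principle, effective field equations, anisotropic solutions. |
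| Brechet et al. (2007, 2008) | Covariant 1+3 equations, bounce for irrotational flow with averaged spins. |
| Luz & Lemos (2023) | Structure theorems for isotropic spin-fluid universes. |
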